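\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\val}{val}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Modularity and Convergence of Correlators with Zero Modes]{Modularity and Convergence of Vertex Operator Algebra Correlators with Zero Modes}
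\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Addabbo and Keller showed that torus correlators of a holomorphic vertex operator algebra become quasi-Jacobi forms when zero modes are inserted. We determine their transformation law in closed form, for arbitrary zero modes and vertex operators. This extends their theorem to all $C_2$-cofinite VOAs and gives the weights and depths that occur. For $C_2$-cofinite VOAs of CFT type we then prove sharp bounds on the growth of these correlators with the number of zero modes. It follows that the generating function for states of weight at most 2 converges, and that its transformation law is an identity of holomorphic functions. For self-adjoint zero modes of higher weight in a unitary VOA we show that it diverges.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vertex operator algebra (VOA) of central charge $c_V$ and let $M$ be a module. Writing $b_0=o(b)$ for the zero mode of a state $b$, consider the traces
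\be\label{intromix}
\Tr_M b^1_0\cdots b^r_0\, Y(\zeta_1^{L_0}a^1,\zeta_1)\cdots Y(\zeta_n^{L_0}a^n,\zeta_n)\,q^{L_0-c_V/24}\ ,\qquad \zeta_j=e^{2\pi i z_j}\ ,\quad q=e^{2\pi i\tau}\ .
\ee
For $r=0$ these are the torus correlators of Zhu \cite{Z}. Addabbo and Keller call the general trace a \emph{mixed correlator}. Their main theorem \cite[Theorem 3.4]{AK1} says that it is a weakly holomorphic quasi-Jacobi form, in general of mixed weight, if $V$ is holomorphic and $c_V\in 24\Z$. They also ask whether the generating function of the traces of powers of $b_0$ is a modular object, as it is for states of weight 1 by a theorem of Miyamoto \cite{M1}.

This question has an algebraic part, which is to find the transformation law, and an analytic part, which is to decide whether the generating series defines a function at all. In this article we treat both. Let $Z(u;(a^j,z_j)_j;\tau)$ be the power series in $u\in V$ obtained by replacing the zero modes in \eqref{intromix} with $e^{u_0/2\pi i}$. Using Zhu's square bracket modes, define a state $u_s$ and an operator $g_s(z)$ by
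\be\label{flow}
\partial_s u_s=\tfrac12\, u_s[1]u_s\ ,\qquad \partial_s g_s(z)=\big(u_s[1]+z\,u_s[0]\big)\,g_s(z)\ ,
\ee
with initial values $u$ and the identity at $s=0$. In the setting of \cite{AK1}, our first result reads
\be\label{introlaw}
Z\big(J^{-L[0]}u;(J^{-L[0]}a^j,z_j/J)_j;\gamma\tau\big)=Z\big(u_s;(g_s(z_j)a^j,z_j)_j;\tau\big)\ ,\qquad J=c\tau+d\ ,\quad s=\frac cJ\ ,
\ee
for all $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\Z)$. Theorem~\ref{thm:law} proves this for any system of torus correlators of any VOA. As a consequence, theorem~\ref{thm:main} extends the main theorem of \cite{AK1} to all $C_2$-cofinite VOAs, rational or not, and identifies the weights, the depths and the anomalies.

For the analytic part let $V$ be $C_2$-cofinite and of CFT type. We show in theorem~\ref{thm:growth} that for $u$ of weight $h\geq2$
\be\label{introgrowth}
\big|\Tr_M (u_0)^r q^{L_0-c_V/24}\big|\leq C^{r+1}\,r^{(h-1)r}\ ,
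\ee
and similarly for all mixed correlators. Unitarity is not needed. Hence $Z(u;\tau)$ converges for all $u$ of weight at most 2 whose weight 2 component is small compared to $\im\tau$, and \eqref{introlaw} then holds exactly (theorem~\ref{thm:conv}). Both statements are sharp. For self-adjoint zero modes in a unitary VOA the exponent in \eqref{introgrowth} is attained, and for weight $h\geq3$ the radius of convergence is zero for almost every $\tau$ (proposition~\ref{prop:div}). We do not address whether the divergent series can be resummed; see \cite{Do} for the case of the free fermion.

Let us compare with earlier work. The role of the product $u[1]u$ goes back to Dijkgraaf \cite{Di}, see also \cite{GLT}. For $n=0$ and $\gamma\tau=-1/\tau$, formula \eqref{introlaw} is due, as an asymptotic series, to Ashok, Sengupta, Sudhakar and Watts \cite{ASSW}, following a conjecture in \cite{DKSSW}; their effective current is the Taylor series of $u_s$. The case of a weight 2 heavy Heisenberg algebra is treated in \cite{AK2}. For $n>0$, Sengupta \cite{S} recently conjectured a law of the form \eqref{introlaw} for rational theories, with the inserted fields dressed by nested operator products. He established it for the free fermion, and in general at lowest order in $\tau$ and through third order in $u$. We prove such a law to all orders. That ordered $A$-cycle integrals have mixed weight while their averages have pure weight is known from \cite{GM,OP,LZ}. We are not aware of earlier results like \eqref{introgrowth}, or of a convergence theorem for general states of weight 2.

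Section~\ref{s:basics} fixes notation. Section~\ref{s:zero} derives the transformation law from the residue theorem on a period parallelogram. Section~\ref{s:growth} obtains growth and convergence from two estimates, which are proven in the appendices: a bound on $n$-point functions that is uniform in $n$, and an economical choice of integration contours. Section~\ref{s:examples} discusses the cases of weight 1, 2 and higher.

\section{Basics}\label{s:basics}

\subsection{Torus modes}
All VOAs are graded by the non-negative integers, and CFT type means $V_0=\C\vac$. As in \cite{Z,AK1} we set
\[
Y[a,z]=\sum_{m\in\Z}a[m]z^{-m-1}=Y(e^{2\pi izL_0}a,e^{2\pi iz}-1)\ .
\]
This is a VOA structure isomorphic to the original one, with grading operator $L[0]$ and translation operator $D=L[-1]=2\pi i(L_{-1}+L_0)$. The word \emph{weight} refers to $L[0]$, whose eigenspaces are $V_{[h]}$. The space $V_{\leq h}$ spanned by states of weight at most $h$ is the same for $L_0$ and $L[0]$. If $a,b$ have weights $h_a,h_b$, then $a[m]b$ has weight $h_a+h_b-m-1$. We will use the identities
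\be\label{VA}
(Da)[m]=[D,a[m]]=-m\,a[m-1]\ ,\qquad [a[0],b[m]]=(a[0]b)[m]\ ,
\ee
and the following case of skew-symmetry:
\be\label{skew}
u[0]u=D\beta(u)\ ,\qquad \beta(u)=\frac12\sum_{m\geq1}\frac{(-D)^{m-1}}{m!}\,u[m]u\ \in\ \frac12u[1]u+DV\ .
\ee
The quotient $\mathfrak g=V/DV$ is a Lie algebra with bracket $a[0]b$, and it acts on $V$ by derivations.

\subsection{VOA correlators}
Let $\cH$ be the upper half plane and $\Lambda=\Z+\Z\tau$. We write $X=(a^j,z_j)_{j=1}^n$ for a list of insertions.

\begin{defn}
A \emph{correlator system} is a family of functions $F(X;\tau)$, $n\geq0$, multilinear in the $a^j$ and holomorphic in $(z,\tau)\in\C^n\times\cH$ wherever the $z_j$ are distinct modulo $\Lambda$, such that:
\begin{itemize}
\item[(C1)] $F$ is symmetric in the pairs $(a^j,z_j)$ and $\Lambda$-periodic in each $z_j$;
\item[(C2)] $F((\vac,z),X)=F(X)$ and $F((Da,z),X)=\partial_zF((a,z),X)$;
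\item[(C3)] $\Res_{z=w}(z-w)^mF((a,z),(b,w),X)=F((a[m]b,w),X)$ for all $m\in\Z$.
\end{itemize}
\end{defn}

The group $SL(2,\Z)$ acts on correlator systems from the right by
\[
(F|\gamma)(X;\tau)=F(\gamma X;\gamma\tau)\ ,\qquad \gamma X=(J^{-L[0]}a^j,z_j/J)_j\ ,\quad J=c\tau+d\ .
\]

Every correlator system satisfies a form of Zhu's recursion. Let $P_m(z)=\frac{(-1)^m}{m!}\partial_z^m\,\pi\cot\pi z$, and let $P_m(0)$ denote its constant Laurent coefficient at $0$. For $n\geq1$,
\begin{gather}
F((a,z),X)=F((a[-1]a^1,z_1),(a^2,z_2),\ldots)+\sum_{j=1}^n\sum_{m\geq0}c_{j,m}(z)\,F(\ldots,(a[m]a^j,z_j),\ldots)\ ,\label{rec}\\
c_{j,m}(z)=\sum_{l\in\Z}\big(P_m(z-z_j-l\tau)-P_m(z_1-z_j-l\tau)\big)\ .\nonumber
\end{gather}
Indeed, under $z\mapsto z+\tau$ only the $c_{j,0}$ change, all by the same constant, and the residues of the left hand side sum to zero. So both sides are elliptic in $z$. By (C3) they have the same principal parts and the same constant term at $z_1$. In particular a system is determined by its one-point functions.

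We use the following known result.

\begin{thm}\label{thm:Zhu}
Let $V$ be $C_2$-cofinite. For each irreducible module $M$, the traces \eqref{intromix} with $r=0$ converge for $\im z_1<\cdots<\im z_n<\im z_1+\im\tau$ and extend to a correlator system $F_M$. The span $\cF$ of all $F_M|\gamma$ is finite dimensional. If $V$ is rational, then $\cF$ is spanned by the $F_M$.
\end{thm}

For the first and last statements see \cite[Sections 4 and 5]{Z} and \cite{DLM,H}. The second follows from \cite[Theorem 5.5]{M2} and \eqref{rec}. If $V$ is holomorphic and $c_V\in24\Z$, then $F_V|\gamma=F_V$. We write $M=\bigoplus_{N\geq0}M(N)$, where $L_0=h_M+N$ on $M(N)$.

\subsection{Quasi-Jacobi forms}
We need a vector valued version of the quasi-Jacobi forms of index 0 in \cite{AK1}.

\begin{defn}
A family of meromorphic functions $\phi_F(z,\tau)$, linear in $F\in\cF$, is a \emph{vector valued quasi-Jacobi form} of index 0, weight $K$ and total depth at most $t$ if the following holds. There are families $\phi^\alpha_F$, independent of $\gamma$, with
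\[
J^{-K}\phi_F(z/J,\gamma\tau)=\sum_{\alpha_0+\cdots+\alpha_n\leq t}\phi^\alpha_{F|\gamma}(z,\tau)\Big(\frac cJ\Big)^{\alpha_0}\prod_{j=1}^n\Big(\frac{cz_j}J\Big)^{\alpha_j}\ ,
\]
and for $\lambda,\lambda'\in\Z^n$ the function $\phi_F(z+\lambda\tau+\lambda',\tau)$ is independent of $\lambda'$ and polynomial in $\lambda$ of degree at most $t$. We call the coefficients of the non-constant monomials in these two polynomials the \emph{anomalies} of $\phi$.
\end{defn}

The behavior at the cusp will be stated separately.

\section{Correlators with zero modes}\label{s:zero}

\subsection{The generating function}
Let $V$ be any VOA and $F$ a correlator system. Define
\be\label{defS}
S_F(b^1\cdots b^r;X;\tau)=\int dw_1\cdots\int dw_r\ F((b^1,w_1),\ldots,(b^r,w_r),X;\tau)\ ,
\ee
where $w_l$ runs from $iy_l$ to $iy_l+1$ and $y_1<\cdots<y_r<\im z_j<y_1+\im\tau$ for all $j$. For $F=F_M$ this is the mixed correlator \eqref{intromix}.

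By (C2), the integral vanishes if some $b^l$ lies in $DV$. By (C3), exchanging two neighboring contours gives
\[
S_F(\cdots b\,b'\cdots)-S_F(\cdots b'\,b\cdots)=2\pi i\,S_F(\cdots(b[0]b')\cdots)\ .
\]
Hence $b^1\cdots b^r\mapsto(2\pi i)^{-r}S_F(b^1\cdots b^r;X;\tau)$ is a linear functional on the enveloping algebra $U(\mathfrak g)$. Its value on $e^u$ is
\be\label{defZ}
Z_F(u;X;\tau)=\sum_{r\geq0}\frac{S_F(u^r;X;\tau)}{(2\pi i)^r\,r!}\ .
\ee
In this section \eqref{defZ} is a formal series, and all statements are understood degree by degree in $u$. We may therefore substitute any $v\in sV[[s]]$ for $u$. Put $\psi(x)=(1-e^{-x})/x$.

\begin{lem}\label{lem:Z}
$Z_F$ extends holomorphically to all $(z,\tau)$ for which the $z_j$ are distinct modulo $\Lambda$. It is symmetric, satisfies (C2) and (C3), and for $\lambda,\lambda'\in\Z$
\be\label{elliptic}
Z_F(u;(a,z+\lambda\tau+\lambda'),X)=Z_F(u;(e^{-\lambda u[0]}a,z),X)\ .
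\ee
If $v\in sV[[s]]$ and $\im z_0<\im z_j<\im z_0+\im\tau$ for all $j$, then
\be\label{vary}
2\pi i\,\partial_sZ_F(v;X)=\int_{z_0}^{z_0+1}Z_F\big(v;(\psi(v[0])\partial_sv,z),X\big)\,dz\ .
\ee
\end{lem}

\begin{proof}
For $y$ different from all $\im z_j$ modulo $\im\tau$, define $Z^y$ by the same integrals, with all $y_l$ close to $y$. It inherits (C1)--(C3) from $F$. Now raise $y$ past the height of a point of $z_j+\Lambda$, moving the top contour first. Each contour either crosses the point or leaves a residue, which applies $2\pi i\,u[0]$ to the state there. By the binomial theorem, $Z^y$ before the move equals $Z^y$ after the move with $a^j$ replaced by $e^{u[0]}a^j$. If several points have the same height, each acquires this factor. Therefore
\be\label{extend}
Z^y\big(u;(e^{-\lambda_ju[0]}a^j,z_j)_j\big)\ ,\qquad\lambda_j=\Big\lfloor\frac{\im z_j-y}{\im\tau}\Big\rfloor\ ,
\ee
does not depend on $y$. This is the required extension, and \eqref{elliptic} is clear. Properties (C2) and (C3) persist because $e^{u[0]}$ is a vertex algebra automorphism. Finally \eqref{vary} is the identity $\partial_se^v=e^v\,\psi(\mathrm{ad}\,v)\partial_sv$ in $U(\mathfrak g)[[s]]$.
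\end{proof}

Note that $(2\pi i)^{-r}S_F(b^1\cdots b^r;X)$ is the coefficient of $t_1\cdots t_r$ in $Z_F(u;X)$, where $u$ is defined by $e^u=e^{t_1b^1}\cdots e^{t_rb^r}$. So the lemma also extends all mixed correlators.

\subsection{The flow}
Equations \eqref{flow} define $u_s$ and $g_s(z)=g_s(z;u)$ as power series in $s$. The coefficient of $s^m$ in $u_s$ is homogeneous of degree $m+1$ in $u$. The coefficient of $s^m$ in $g_s(z)$ is homogeneous of degree $m$ in $u$, and is a polynomial of degree at most $m$ in $z$. Thus, degree by degree in $u$, we may substitute numbers for $s$. Uniqueness of solutions and the weight of $a[m]b$ give
\begin{align}
(u_s)_{s'}&=u_{s+s'}\ ,& g_{s'}(z;u_s)\,g_s(z;u)&=g_{s+s'}(z;u)\ ,\label{group}\\
(J^{-L[0]}u)_s&=J^{-L[0]}u_{s/J^2}\ ,& g_s(z/J;J^{-L[0]}u)\,J^{-L[0]}&=J^{-L[0]}g_{s/J^2}(z;u)\ .\label{scale}
\end{align}
On $V[z][[s]]$ let $\nabla=D+\partial_z$, and write $\equiv$ for equality modulo the image of $\nabla$. If $b$ is independent of $z$, then $Db\equiv0$ and $zDb\equiv-b$.

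\begin{lem}\label{lem:g}
We have $g_s(z)=e^{zs\,u_s[0]}g_s(0)$ and $g_s(z)u\equiv u_s$.
\end{lem}

\begin{proof}
Put $N=u_s[1]+zu_s[0]$ and $\beta=\beta(u_s)$. By \eqref{skew}, $\beta-\partial_su_s\in DV[[s]]$, so \eqref{VA} gives
\[
[u_s[0],N]=(D\beta)[1]=-\partial_su_s[0]\ .
\]
It follows that $Q=\partial_zg_s-s\,u_s[0]g_s$ satisfies
\[
\partial_sQ=NQ-s\big(\partial_su_s[0]+[u_s[0],N]\big)g_s=NQ\ .
\]
Since $Q$ vanishes at $s=0$, it is zero. This is the first claim.

Next, $N$ commutes with $\nabla$ by \eqref{VA}, and
\[
Nu_s=u_s[1]u_s+zD\beta\equiv u_s[1]u_s-\beta\equiv\partial_su_s\ .
\]
So modulo the image of $\nabla$, both $u_s$ and $g_s(z)u$ solve the same linear equation with the same initial value.
\end{proof}

\begin{lem}\label{lem:f}
Let $v=\tau s\,u_s$ and $x=v[0]$. There is $f\in V[z][[s]]$ such that $f\equiv zu_s$,
\[
f(z)-f(z-1)=g_s(z)u\ ,\qquad\text{and}\qquad R:=\psi(x)\partial_sv+f(z)-e^{-x}f(z+\tau)\in DV[[s]]\ .
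\]
\end{lem}

\begin{proof}
By lemma~\ref{lem:g} we can write $g_s(z)u=u_s+\nabla f_1$. Choose $f_2\in V[z][[s]]$ with $f_2(z)-f_2(z-1)=f_1(z)$, and set $f=zu_s+\nabla f_2$. The first two properties hold. Again by lemma~\ref{lem:g},
\[
R(z)-R(z-1)=g_s(z)u-e^{-x}g_s(z+\tau)u=0\ ,
\]
so $R$ is independent of $z$. With $\beta=\beta(u_s)$ we have $e^{-x}u_s=u_s-\tau sD\psi(x)\beta$, and therefore
\[
f(z)-e^{-x}f(z+\tau)\equiv zu_s-(z+\tau)e^{-x}u_s\equiv-\tau u_s-\tau s\,\psi(x)\beta\equiv-\psi(x)\partial_sv\ .
\]
Thus $R=\nabla f_3$ for some $f_3$, and $\nabla\partial_zf_3=0$. If $\nabla$ were injective, we could conclude $\partial_zf_3=0$ and $R=Df_3$.

To arrange this, note that so far we only used identities valid in every vertex algebra. Run the argument for the state $u\otimes t$ of $V\otimes\C[\epsilon,t]$, where $\C[\epsilon,t]$ is the commutative vertex algebra with derivation $\epsilon t\partial_t$. Since $\nabla$ preserves the degree in $t$, we can take $f_1,f_2,f_3$ with coefficients in the ideal $I=V\otimes t\C[\epsilon,t]$. On $I[z]$ the operator $\nabla=D+\partial_z+\epsilon t\partial_t$ is injective, as one sees from the highest power of $\epsilon$. So the lemma holds for $u\otimes t$. Now apply the vertex algebra homomorphism $\epsilon\mapsto0$, $t\mapsto1$.
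\end{proof}

\subsection{Transformation of mixed correlators}
Write $g_sX=(g_s(z_j)a^j,z_j)_j$.

\begin{thm}\label{thm:law}
Let $F$ be a correlator system of any VOA, and let $\gamma\in SL(2,\Z)$. With $J=c\tau+d$ and $s=c/J$,
\be\label{law}
Z_F(J^{-L[0]}u;\gamma X;\gamma\tau)=Z_{F|\gamma}(u_s;g_sX;\tau)\ .
\ee
\end{thm}

\begin{proof}
Let $J_1,s_1$ belong to $(\gamma_1,\tau)$, and $J_2,s_2$ to $(\gamma_2,\gamma_1\tau)$. Then $(\gamma_2\gamma_1,\tau)$ has $J=J_1J_2$ and $s=s_1+s_2/J_1^2$. By \eqref{group} and \eqref{scale}, the set of $\gamma$ for which \eqref{law} holds for all $F$ is therefore closed under products. It contains $\tau\mapsto\tau\pm1$ by definition. It remains to treat $\gamma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, for which $J=\tau$ and $c/J=1/\tau$.

From now on let $s$ be a formal variable, and replace $u$ by $\tau su$. By homogeneity $(\tau su)_{1/\tau}=\tau su_s=:v$ and $g_{1/\tau}(z;\tau su)=g_s(z;u)$. We thus have to show that
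\[
A(X)=Z_F(\tau s\,\tau^{-L[0]}u;\gamma X;-1/\tau)\qquad\text{and}\qquad B(X)=Z_{F|\gamma}(v;g_sX;\tau)
\]
agree. They do so at $s=0$. Take the $z_j$ inside the parallelogram $z_0+[0,1]+[0,1]\tau$. Let $\Gamma_1$ be its side from $z_0$ to $z_0+1$, and $\Gamma_2$ its side from $z_0+1$ to $z_0+1+\tau$.

Apply \eqref{vary} to $A$. The factor $\psi$ can be dropped since $u[0]u\in DV$. Multiplying the integration variable by $\tau$ gives
\be\label{ODE}
2\pi i\,\partial_sA(X)=\int_{\Gamma_2}A((u,z),X)\,dz\ .
\ee

We claim that $B$ satisfies the same equation. For $f\in V[z][[s]]$ put
\[
\langle f\rangle=Z_{F|\gamma}(v;(f(z),z),g_sX;\tau)\ ,
\]
so that $\langle\nabla f\rangle=\partial_z\langle f\rangle$. By \eqref{vary}, \eqref{flow} and (C3), with $x=v[0]$,
\[
2\pi i\,\partial_sB(X)=\int_{\Gamma_1}\langle\psi(x)\partial_sv\rangle\,dz+2\pi i\sum_j\Res_{z=z_j}\langle zu_s\rangle\ .
\]
Derivatives have no residues, so we may replace $zu_s$ by the $f$ of lemma~\ref{lem:f}. Write the sum of residues as an integral around the parallelogram, and use \eqref{elliptic} to combine opposite sides. This gives
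\[
2\pi i\,\partial_sB(X)=\int_{\Gamma_1}\langle R\rangle\,dz+\int_{\Gamma_2}\langle f(z)-f(z-1)\rangle\,dz\ .
\]
The first integrand is the derivative of a function of period 1, so its integral vanishes. The second integrand is $\langle g_s(z)u\rangle=B((u,z),X)$. This proves the claim.

Suppose that $A$ and $B$ agree through order $s^m$ for all $n$ and $X$. By \eqref{ODE} they agree at order $s^{m+1}$ when the $z_j$ lie in the parallelogram, and hence everywhere by analytic continuation. The theorem follows by induction.
\end{proof}

We can now state the structure theorem for mixed correlators.

\begin{thm}\label{thm:main}
Let $V$ be $C_2$-cofinite, and let $a^1,\ldots,a^n,b^1,\ldots,b^r$, $r\geq1$, be homogeneous states of total weight $K$. Then for $F\in\cF$
\[
S_F(b^1\cdots b^r;X;\tau)=\sum_{p=0}^{r-1}S^{(p)}_F\ ,
\]
where $S^{(p)}$ is a vector valued quasi-Jacobi form of index 0, weight $K-p$ and total depth at most $r-p$. If $n=0$, the depth is at most $r-p-1$. The term $S^{(0)}$ is the average of the correlator over all orderings of the $b^l$.

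Each $S^{(p)}$ and each of its anomalies is a linear combination of mixed correlators. In particular, for $F=F_M$ their $q$-expansions contain only the powers $q^{h_M-c_V/24+N}$ with $N\geq0$.
\end{thm}

\begin{proof}
The average $S^{(0)}$ is $(2\pi i)^r$ times the coefficient of $t_1\cdots t_r$ in $Z_F(\sum_lt_lb^l;X)$. Take this coefficient in \eqref{law}. The left hand side gives $J^{-K}S^{(0)}_F(z/J,\gamma\tau)$. By the degree count preceding \eqref{group}, the right hand side gives a polynomial in $s,sz_1,\ldots,sz_n$, in which a monomial of degree $m$ multiplies correlators of $F|\gamma$ with $r-m$ zero modes. Hence $m\leq r$. If $n=0$, at least one zero mode remains, so $m\leq r-1$. The elliptic property follows in the same way from \eqref{elliptic}.

By the Poincar\'e--Birkhoff--Witt theorem, $b^1\cdots b^r\in U(\mathfrak g)$ is a linear combination of symmetrized products of iterated brackets, in which each $b^l$ occurs once. Let $S^{(p)}$ collect the products with $r-p$ factors. Such a product contains $p$ brackets, and each bracket lowers the weight by 1. Now apply the previous paragraph to each product.
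\end{proof}

For holomorphic $V$ with $c_V\in24\Z$ this contains \cite[Theorem 3.4]{AK1}. It also shows that commuting zero modes always give homogeneous weight, so that the closure condition on heavy Heisenberg algebras is not needed for \cite[Proposition 4.4]{AK1}.

\section{Growth and convergence}\label{s:growth}

From now on $V$ is $C_2$-cofinite and of CFT type. Fix $k\geq3$ such that every state of weight at least $k$ is a sum of states $a[-2]b$. We are free to increase $k$. Let $\cB$ be a homogeneous basis of $V_{[1]}\oplus\cdots\oplus V_{[k-1]}$. We fix a norm on $V_{\leq k-1}$, and write $u^{(h)}$ for the weight $h$ component of $u$.

\subsection{Two estimates}

\begin{defn}
A \emph{packing} is a list $X=(a^j,z_j)_j$ of homogeneous states of weights $h_j$, together with radii $\rho_j>0$, such that the open discs of radius $\rho_j$ about all the points of $z_j+\Lambda$, $1\leq j\leq n$, are pairwise disjoint. Its \emph{value} is
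\[
\val(X)=|F(X;\tau)|\prod_j\rho_j^{h_j}\ .
\]
\end{defn}

Let $\|F\|_\tau$ be the maximum of $|F((b,0);\tau)|$ as $b$ runs over a fixed basis of $V_{\leq k^2}$ containing $\vac$.

\begin{prop}\label{prop:pack}
There is a constant $C_0$, depending only on $V$ and the chosen bases, such that
\[
\val(X)\leq C_0^{\,n}\,A_F(\tau)
\]
for every correlator system $F$, every $\tau$ and every packing of $n$ states from $\cB$. Here $A_F$ is locally bounded on $\cH$, and $A_F(\tau)=\|F\|_\tau$ for $\im\tau\geq1/2$.
\end{prop}

This is an analogue for VOAs of Onsager's electrostatic inequality \cite{On}. We prove it in appendix~\ref{app:pack}.

Applied to $r$ evenly spaced contours in \eqref{defS}, with discs of radius about $1/r$, the proposition costs a factor $r^h$ for each zero mode of weight $h$. This is too weak for convergence. We do better by letting each contour depend on the earlier integration variables. Set
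\[
\sigma(0)=0\ ,\qquad\sigma(1)=\tfrac12\ ,\qquad\sigma(h)=h-1\quad(h\geq2)\ .
\]

\begin{lem}\label{lem:contour}
Let $\Phi$ be a holomorphic function of $r$ distinct points in the band $\{0<\im w<\Delta\}/\Z$, and let $I$ be its integral over $r$ horizontal circles of increasing heights. Let $h_1,\ldots,h_r$ be positive integers and $E=1+25/\Delta^2+4r/\Delta$. Then there are disjoint embedded discs in the band, with centers $w_l$ and radii $\rho_l$, such that
\[
|I|\leq|\Phi(w_1,\ldots,w_r)|\prod_{l=1}^r2\,(30\rho_l)^{h_l}E^{\sigma(h_l)}\ .
\]
\end{lem}

The proof is in appendix~\ref{app:contour}.

\subsection{Growth of mixed correlators}

\begin{thm}\label{thm:growth}
Let $b^1,\ldots,b^r\in\cB$ have weights $h_1,\ldots,h_r$. For every $F$ and $X$,
\be\label{growth}
|S_F(b^1\cdots b^r;X;\tau)|\leq C^{r+1}\,r^{\sigma(h_1)+\cdots+\sigma(h_r)}\ ,
\ee
where $C$ is independent of $r$ and of the $b^l$, and locally uniform in $(z,\tau)$ away from the poles. For $n=0$ there is moreover a constant $C_1$, independent of $F$ and $\tau$, such that for all $u^1,\ldots,u^r\in V_{\leq k-1}$
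\be\label{growth0}
|S_F(u^1\cdots u^r;\tau)|\leq A_F(\tau)\prod_{l=1}^r\Big(C_1\sum_h\|(u^l)^{(h)}\|\,E^{\sigma(h)}\Big)\ ,\qquad E=1+\frac{25}{(\im\tau)^2}+\frac{4r}{\im\tau}\ .
\ee
\end{thm}

\begin{proof}
For \eqref{growth0} we may assume $u^l\in\cB$, by multilinearity and (C2). Apply lemma~\ref{lem:contour} to \eqref{defS} with $\Delta=\im\tau$. The resulting discs form a packing, and proposition~\ref{prop:pack} gives the bound.

For \eqref{growth} we may assume $a^j\in\cB$, after increasing $k$. Choose a horizontal band, and for each $j$ a small disc about $z_j$ surrounded by an annulus, all disjoint on the torus. Use \eqref{extend} with $y$ in the band and $e^u=e^{t_1b^1}\cdots e^{t_rb^r}$. This writes the correlator as a signed sum of at most $(1+\sum_j|\lambda_j|)^r$ terms. In each term, every $b^l$ is either integrated along the band or acts as $2\pi i\,b^l[0]$ at one of the $z_j$. By (C3), the modes acting at $z_j$ are integrals over nested circles in the $j$-th annulus.

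An annulus is the image of a band under an exponential map, which distorts lengths by a bounded factor. So lemma~\ref{lem:contour} holds for it too, up to a constant factor for each variable. Apply the lemma to the band and to each annulus in turn, with $E=O(r)$, and conclude with proposition~\ref{prop:pack}. The band and the annuli can be kept fixed as $(z,\tau)$ varies slightly.
\end{proof}

\begin{cor}\label{cor:eigen}
Let $u\in V_{\leq h}$ and let $M$ be irreducible. The eigenvalues of $u_0$ on $M(N)$ are $O(N^{\sigma(h)})$. If $V$ and $M$ are unitary, the same holds for the norm of $u_0$ on $M(N)$.
\end{cor}

\begin{proof}
Take $k>h$. For $\im\tau\geq1$ we have $\|F_M\|_\tau\leq C_M|q^{h_M-c_V/24}|$. Given $r>N$, extract the $N$-th Fourier coefficient in \eqref{growth0} along the line $\im\tau=r/(N+1)$. There $E\leq30(N+1)$ and $|q|^{-N}\leq e^{2\pi r}$, so
\[
|\Tr_{M(N)}(u_0)^r|\leq C_M\big(C(N+1)^{\sigma(h)}\big)^r\ .
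\]
The spectral radius of a matrix $T$ is $\limsup_r|\Tr T^r|^{1/r}$, which gives the first claim. In the unitary case the adjoint $u_0^\dagger$ is again the zero mode of a state in $V_{\leq h}$, and we apply the same argument to the powers of $u_0^\dagger u_0$.
\end{proof}

For primary states of weight $h>1$ in a unitary VOA, this is the \emph{optimal energy bound} of \cite{CTW}, which is shown there to imply strong locality of the corresponding fields. That $C_2$-cofiniteness implies subexponential growth was shown in \cite[Proposition 3.17]{CT}; see \cite{OA} for the construction of conformal nets in the strongly rational case.

Finite strong generation would not be enough here. In the universal affine VOA of $\mathfrak{sl}_2$, with standard generators $\mathsf e,\mathsf h,\mathsf f$, the zero mode of $\mathsf h(-1)^2\vac$ has eigenvalue $4N^2$ on $\mathsf e(-1)^N\vac$.

\subsection{Convergence}

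\begin{thm}\label{thm:conv}
There is $\varepsilon>0$, depending only on $V$ and the norm, such that the following holds for every correlator system $F$ and all $u\in V_{\leq2}$.
\begin{enumerate}
\item The series $Z_F(u;\tau)$ converges locally uniformly on the domain $\|u^{(2)}\|<2\varepsilon\im\tau$. For $F=F_M$ it equals the absolutely convergent sum
\[
\sum_{N\geq0}q^{h_M+N-c_V/24}\,\Tr_{M(N)}e^{u_0/2\pi i}\ .
\]
\item If $\|u^{(2)}\|<\varepsilon\im\tau$, then for every $\gamma\in SL(2,\Z)$ the series $u_{c/J}$ converges, and
\[
Z_F(J^{-L[0]}u;\gamma\tau)=Z_{F|\gamma}(u_{c/J};\tau)
\]
as holomorphic functions.
\item For any $X$, both sides of \eqref{law} are convergent power series near $u=0$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{growth0} and $r!\geq(r/e)^r$, the $r$-th term of \eqref{defZ} is at most
\[
A_F(\tau)\Big(\frac{2eC_1\|u^{(2)}\|}{\pi\im\tau}+O(r^{-1/2})\Big)^r\ ,
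\]
locally uniformly. This gives convergence for small $\varepsilon$. For $F=F_M$, the function $q^{c_V/24-h_M}Z_F$ is holomorphic and periodic on a half plane. Its Fourier coefficients can be computed term by term, which proves (1).

The flow \eqref{flow} preserves $V_{\leq2}$. Its weight 2 component satisfies the closed equation $\partial_su_s^{(2)}=\frac12u_s^{(2)}[1]u_s^{(2)}$. The weight 1 component then satisfies a linear equation, and the weight 0 component is an integral. Choose $\kappa$ with $\frac12\|a[1]b\|\leq\kappa\|a\|\|b\|$ on $V_{[2]}$, and assume $\kappa\varepsilon\leq1/2$. By comparison with $\partial_sx=\kappa x^2$, the series $u_s$ converges for $|s|\leq1/\im\tau$, with $\|u_s^{(2)}\|\leq2\|u^{(2)}\|$.

Now $|c/J|\leq1/\im\tau$ and $\im\gamma\tau=\im\tau/|J|^2$. Hence both sides of the identity in (2) are holomorphic in $u$ on the convex set $\|u^{(2)}\|<\varepsilon\im\tau$. They have the same Taylor series by theorem~\ref{thm:law}, which proves (2).

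Finally, the left hand side of \eqref{law} converges near $u=0$ by \eqref{growth}, and the right hand side is the same series. This is (3).
\end{proof}

A restriction on $u^{(2)}$ proportional to $\im\tau$ is unavoidable, since $u=(2\pi i)^2t(\omega-\frac{c_V}{24}\vac)$ gives the character at $\tau+t$.

\section{Examples}\label{s:examples}

\subsection{Weight 1}
Let $a\in V_1$ with $a(1)a=\langle a,a\rangle\vac$, and put $u=(2\pi i)^2\xi a$. Then $u_s=u+\frac s2(2\pi i)^2\xi^2\langle a,a\rangle\vac$. With $\chi_F(\tau,\xi)=Z_F(u;\tau)$, theorem~\ref{thm:conv} gives
\[
\chi_F(\gamma\tau,\xi/J)=e^{\pi i\langle a,a\rangle c\xi^2/J}\chi_{F|\gamma}(\tau,\xi)
\]
for all $\xi\in\C$. This is Miyamoto's transformation law \cite{M1}.

\subsection{Weight 2}
Suppose that $x\in V_{[2]}$ satisfies $x[1]x=2A(2\pi i)^{-2}x$. Then $(tx)_s=tx/(1-Ast(2\pi i)^{-2})$, and expanding \eqref{law} gives
\[
J^{-2r}S_F(x^r;\gamma\tau)=\sum_{m=0}^{r-1}\frac{r!}{(r-m)!}\binom{r-1}{m}\Big(\frac{Ac}{2\pi iJ}\Big)^mS_{F|\gamma}(x^{r-m};\tau)\ .
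\]
This agrees with the formula of \cite{AK2}. For $A=2$ and $r=3$ the coefficients are $1,12,24$, as computed in \cite[Section 5.2]{AK1}. The choice $x=\omega-\frac{c_V}{24}\vac$ shows that the depth $r-1$ in theorem~\ref{thm:main} is attained.

In general the flow does not stay on a line. For the moonshine module, $V_{[2]}$ with the product $a\cdot b=a[1]b$ is the Griess algebra of dimension 196884, and
\[
u_s=u+\frac s2\,u\cdot u+\frac{s^2}4\,u\cdot(u\cdot u)+\cdots\ .
\]
Theorem~\ref{thm:conv} extends the character $j(\tau)-744$ to a holomorphic, Monster invariant function $Z(u;\tau)$ of small $u$ in the full Griess algebra, which satisfies $Z(u/J^2;\gamma\tau)=Z(u_{c/J};\tau)$.

\subsection{Weight 3 and higher}
Finally we show that the results of section~\ref{s:growth} cannot be improved. For primary states, the fact that no exponent below $h-1$ is possible in corollary~\ref{cor:eigen} is due to \cite{CTW}.

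\begin{prop}\label{prop:div}
Let $V$ be unitary, $C_2$-cofinite and of CFT type, and let $h\geq2$. Suppose that $u\in V_{\leq h}$ does not lie in $V_{\leq h-1}+DV$, and that $u_0$ is self-adjoint. Then for every $y>0$ there is $\delta>0$ with
\be\label{lower}
S_{F_V}(u^r;iy)\geq\delta^r\,r^{(h-1)r}\qquad\text{for all large even }r\ .
\ee
If $h\geq3$, the series $Z_{F_V}(tu;\tau)$ has radius of convergence zero in $t$ for all imaginary $\tau$ and for almost all $\tau\in\cH$.
\end{prop}

\begin{proof}
By unitarity, $V$ is spanned by the states $L_{-1}^ma$ with $a$ quasi-primary. Since $D=2\pi i(L_{-1}+L_0)$, we may change $u$ by an element of $DV$ and assume that it is a sum of quasi-primary states of $L_0$-weight at most $h$, with top component $0\neq b\in V_h$. Write $a_{-N}$ for the mode of $a$ that raises $L_0$ by $N$. The commutator formula gives
\[
[u_0,L_{-N}]=(h-1)N\,b_{-N}+a_{-N}
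\]
for some $a\in V_{\leq h-1}$ depending on $N$. The vector $b_{-N}\vac$ is killed by $L_1^{N-h+1}$, while $a_{-N}\vac$ lies in the image of $L_{-1}^{N-h+1}$. So the two are orthogonal. Moreover $u_0\vac\in\C\vac$, and
\[
\|b_{-N}\vac\|^2=\binom{N+h-1}{2h-1}\|b\|^2\ ,\qquad\|L_{-N}\vac\|^2=\frac{c_V}{12}(N^3-N)\ .
\]
The norm of $u_0$ on $V_N$ is therefore at least
\[
(h-1)N\,\frac{\|b_{-N}\vac\|}{\|L_{-N}\vac\|}-O(1)\geq\delta'N^{h-1}
\]
for large $N$. For even $r$ and $\tau=iy$, all contributions to the trace are non-negative. The one from $N=r$ gives \eqref{lower}.

For even $r$ consider the subharmonic functions $\varphi_r(\tau)=\log|S_{F_V}(u^r;\tau)|/(r\log r)$. By theorem~\ref{thm:growth}, $\varphi_r\leq h-1+o(1)$ locally uniformly. By \eqref{lower}, $\varphi_r(iy)\to h-1$. Discs centered on the imaginary axis exhaust $\cH$, so the mean value inequality shows that $\varphi_r\to h-1$ in $L^1_{\rm loc}(\cH)$. A subsequence thus converges to $h-1$ almost everywhere. A positive radius of convergence at $\tau$ would force $\limsup_r\varphi_r(\tau)\leq1$, which proves the last claim.
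\end{proof}

\appendix

\section{Proof of the bound for packings}\label{app:pack}

Here we prove proposition~\ref{prop:pack}. Until the last step we assume $\im\tau\geq1/2$, so that non-zero lattice vectors have length at least $1/2$. Constants $C$ depend only on $V$ and the chosen bases. Let $\mu_W$ be the supremum of the values of all packings with states in $\cB$ and total weight at most $W$. Our aim is to bound $\mu_W$ in terms of $\mu_{W-1}$.

For a state $a$ of weight $h$, put $\ell(a)=h$ if $h<k$, and $\ell(a)=h-1$ if $h\geq k$. The following lemma is where $C_2$-cofiniteness enters.

\begin{lem}\label{lem:comp}
For homogeneous $a$ there are constants $C_a$, independent of $F$ and $\tau$ and equal to 1 for $a\in\cB$, such that every packing satisfies
\[
\val(X)\leq\mu_{\ell(a^1)+\cdots+\ell(a^n)}\prod_jC_{a^j}\ .
\]
\end{lem}

\begin{proof}
We show that an insertion of $a$ can be replaced by insertions from $\cB$, of total weight at most $\ell(a)$ and in disjoint discs inside the disc of $a$, so that the value drops by a factor of at most $C_a$. We use induction on the weight $h$ of $a$. For $h<k$ this follows from linearity and (C2). For $h\geq k$ we may assume $a=b[-2]b'$, where the weights of $b$ and $b'$ add up to $h-1$. If $a$ sits at $z$ with radius $\rho$, then
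\[
F((a,z),\ldots)=\frac1{2\pi i}\oint_{|w-z|=\rho/2}\frac{F((b,w),(b',z),\ldots)}{(w-z)^2}\,dw\ .
\]
Give $b$ and $b'$ the radius $\rho/4$. For some $w$ on the circle, the old value is at most $2\cdot4^{h-1}$ times the new one. Now apply the induction hypothesis to $b$ and $b'$.
\end{proof}

Packings with a small disc are treated by a rescaling argument in the spirit of Zalcman's lemma \cite{Za}. We will use that a disc of radius at most $R$ meets at most 9 disjoint discs of radius at least $R$, as one sees by comparing areas.

\begin{lem}\label{lem:small}
All $\mu_W$ are finite. There are constants $\rho_*>0$ and $C$, independent of $F,\tau,W$, such that
\[
\val(X)\leq\tfrac12\mu_W+C\mu_{W-1}
\]
for every packing with states in $\cB$, total weight at most $W$, and some radius less than $\rho_*$.
\end{lem}

\begin{proof}
If either claim fails, we obtain a sequence of data $(F,\tau,W,X,\mu)$, indexed by $\nu$, as follows. The packing $X$ has states in $\cB$, total weight at most $W$ and smallest radius $\rho=\rho_1$, the number $\mu$ is positive and finite, and
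\be\label{seq}
\rho\to0\ ,\qquad\val(X)\geq\mu/2\ ,\qquad\mu_{W-1}/\mu\to0\ .
\ee
If the first claim fails, fix $F$, $\tau$ and the least $W$ with $\mu_W=\infty$. By compactness there is an $X$ of maximal value among those with all radii at least $1/\nu$, and we put $\mu=\val(X)$. If the first claim holds and the second fails, take a counterexample for $\rho_*=1/\nu$ and $C=\nu$, and put $\mu=\mu_W$. In both situations $\mu$ bounds the value of every packing that has the same states as $X$ and all radii at least $\rho$.

Pass to the coordinate $w=(z-z_1)/\rho$. The discs of $X$ and their lattice translates become disjoint discs with centers $p$ and radii $R_p\geq1$. One of them is the unit disc, and the others have $R_p<|p|$. Number the centers by increasing modulus. After passing to a subsequence, each center either converges, together with its radius, or tends to infinity. The finite limits form a discrete set $\Sigma$. Since $\rho\to0$, any two points of $\Sigma$ belong to different insertions for large $\nu$.

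\emph{Case 1: $\Sigma$ is finite.} Consider the function
\[
f(w)=\mu^{-1}F\big((a^1,z_1+\rho w),(a^2,z_2),\ldots\big)\prod_j\rho_j^{h_j}\ ,
\]
which has $|f(0)|\geq1/2$. Fix $R\geq4$ so large that the limiting discs lie in $|w|<R/2$. For $|w|=R$, move $a^1$ to $w$ and give it the radius $R/4$. For large $\nu$, any disc meeting this new disc has a distant center, and so has radius at least $R$. There are at most 9 such discs. Halving their radii yields a packing, since $R_p<|p|$, and no rescaled radius falls below 1. As $h_1\geq1$, we get $|f|\leq C/R$ on $|w|=R$.

The poles of $f$ in $|w|<R$ tend to the points of $\Sigma\setminus\{0\}$. By (C3), the coefficients of the principal parts are obtained by replacing two states $a^1,a^j$ with $a^1[m]a^j$, $m\geq0$. This lowers the total weight, and $\rho_j/\rho$ is bounded. By lemma~\ref{lem:comp} these coefficients are therefore $O(\mu_{W-1}/\mu)$. Subtracting the principal parts and using the maximum principle gives $1/2\leq C/R+o(1)$, which is false for large $R$.

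If $W$ is fixed, then $\Sigma$ has at most $W$ points. So this already proves the first claim, and we may now assume $\mu=\mu_W$.

\emph{Case 2: $\Sigma$ is infinite.} Label the insertions so that the first $k$ centers belong to $a^1,\ldots,a^k$, and consider
\[
f(w_1,\ldots,w_k)=\mu^{-1}F\big((a^1,z_1+\rho w_1),\ldots,(a^k,z_1+\rho w_k),(a^{k+1},z_{k+1}),\ldots\big)\prod_j\rho_j^{h_j}\ .
\]
From now on $p$ runs over the centers belonging to the other insertions. Let $\Sigma'$ be the set of their finite limits. Suppose that $0<\eta\leq1/4$ and
\[
|w_j-w_l|\geq2\eta\quad(j\neq l)\ ,\qquad|w_j-p|\geq2\eta R_p\quad\text{for all }j,p\ .
\]
Give each $w_j$ the radius $\eta$, and shrink by the factor $\eta$ the at most $9k$ discs that meet the new ones. For $w$ in a given bounded set and $\nu$ large, this is a packing. Hence
\be\label{normal}
|f(w_1,\ldots,w_k)|\leq C(\eta)\ ,
\ee
where $C(\eta)$ depends neither on $\nu$ nor on the bounded set. By Montel's theorem a subsequence converges, on the space of $k$ distinct points in $\C\setminus\Sigma'$, to a holomorphic function $f_\infty$.

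View $f_\infty$ as a function of one variable $w_j$. As in case 1, the principal parts of $f$ are $O(\mu_{W-1}/\mu)$, so $f_\infty$ is entire. By \eqref{normal} it is bounded outside the discs of radius $R_p/2$ about the points $p\in\Sigma'$ and the discs of radius $1/2$ about the other $w_l$. The former are disjoint and locally finite, so the union of all these discs has bounded components. By the maximum principle $f_\infty$ is bounded on $\C$, and so it does not depend on $w_j$. Thus $f_\infty$ is a constant, of modulus at least $1/2$ by \eqref{seq}.

Now set $w_k=0$, and integrate $f$ against $\prod_{j<k}dw_j/(2\pi iw_j)$ over small nested circles about $0$. The result tends to this constant. On the other hand, by (C3) the integration replaces $a^1,\ldots,a^k$ with the single state $a^1[-1]\cdots a^{k-1}[-1]a^k$ at $z_1$. This state has weight at least $k$, so by lemma~\ref{lem:comp} the result is $O(\mu_{W-1}/\mu)$. This contradicts \eqref{seq}.
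\end{proof}

\begin{lem}\label{lem:large}
Every packing with states in $\cB$, total weight at most $W$, and all radii at least $\rho_*$ satisfies
\[
\val(X)\leq C\max(\mu_{W-1},\|F\|_\tau)\ .
\]
\end{lem}

\begin{proof}
Choose labels and representatives with $\im z_1\leq\cdots\leq\im z_n<\im z_1+\im\tau$. Let $k'=\min(k,n)$ and $I=[\im z_1,\im z_{k'}]$. We first show that for $z\in\{z_2,\ldots,z_{k'}\}$ the coefficients in \eqref{rec} satisfy
\be\label{coeff}
\sum_{j:\,z_j\neq z}|c_{j,m}(z)|\leq C_m\ ,
\ee
uniformly in $n$ and $\tau$.

The function $P_m$ is bounded at distance at least $\rho_*$ from $\Z$, and it approaches its limits at $\pm i\infty$ exponentially fast. The term belonging to the point $z_j+l\tau$ is therefore $O(e^{-2\pi t})$, where $t$ is the distance from the height of this point to $I$. At most $k$ of these points have their height in the interior of $I$. Since the radii are at least $\rho_*$, boundedly many have their height in any interval of length 1. This proves \eqref{coeff}.

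If $n<k$, repeated use of \eqref{rec} expresses $F(X)$, with bounded coefficients, through the one-point functions of a fixed finite set of states in $V_{\leq k^2}$. Hence $\val(X)\leq C\|F\|_\tau$.

If $n\geq k$, use \eqref{rec} to move $a^2,\ldots,a^k$ to $z_1$ one after the other, each time continuing only with the first term. The final first term contains the state $a^k[-1]\cdots a^2[-1]a^1$, of weight at least $k$. All other terms have total weight at most $W-1$. In every term at most two states lie outside $\cB$, and they belong to a fixed finite set. All radii lie between $\rho_*$ and $1/2$. Lemma~\ref{lem:comp} and \eqref{coeff} now give $\val(X)\leq C\mu_{W-1}$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:pack}]
Lemmas~\ref{lem:small} and \ref{lem:large} give $\mu_W\leq2C\max(\mu_{W-1},\|F\|_\tau)$, where we may take $C\geq1$. Since $\mu_0\leq\|F\|_\tau$, it follows that $\mu_W\leq(2C)^W\|F\|_\tau$. A packing of $n$ states from $\cB$ has total weight at most $kn$, so we can take $C_0=(2C)^k$.

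For general $\tau$, choose $\gamma$ with $\im\gamma\tau>1/2$. The value of $X$ for $F$ at $\tau$ equals the value of $(a^j,z_j/J)_j$, with radii $\rho_j/|J|$, for $F|\gamma^{-1}$ at $\gamma\tau$. So near $\tau$ the bound holds with the same $C_0$ and the prefactor $\|F|\gamma^{-1}\|_{\gamma\tau}$.
\end{proof}

\section{The choice of contours}\label{app:contour}

\begin{proof}[Proof of lemma~\ref{lem:contour}]
Put $\Phi_r=\Phi$ and
\[
\Phi_{l-1}(w_1,\ldots,w_{l-1})=\int_\Gamma\Phi_l(w_1,\ldots,w_l)\,dw_l\ ,
\]
where $\Gamma$ is any Lipschitz graph over $\R/\Z$ in the band that passes above $w_1,\ldots,w_{l-1}$. By Cauchy's theorem $\Phi_{l-1}$ is holomorphic and independent of $\Gamma$, and $\Phi_0=I$. We choose curves $\Gamma_l$ and points $w_l=x_l+iy_l\in\Gamma_l$ recursively.

\emph{The curves.} Let $|x-x'|$ denote the distance in $\R/\Z$. Given $w_1,\ldots,w_{l-1}$, set
\[
\phi_l(x)=\max\Big(0,\ \max_{j<l}\big(y_j-|x-x_j|\big)\Big)\ .
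\]
This function is 1-Lipschitz, so $\int(H-\phi_l)^{-2}dx$ tends to infinity as $H$ decreases to $\max\phi_l$. There is thus a unique $H_l>\max\phi_l$ such that $p_l=H_l-\phi_l$ satisfies
\be\label{energy}
\int_{\R/\Z}p_l(x)^{-2}\,dx=E\ .
\ee
Let $\Gamma_l$ be the graph of $H_l-p_l/2$, which passes above the earlier points. For the moment let $w_l$ be any point of $\Gamma_l$, and put
\[
\delta_l=\tfrac12p_l(x_l)=H_l-y_l=y_l-\phi_l(x_l)\ .
\]
Since $\phi_{l+1}\geq\phi_l$, we have $H_{l+1}\geq H_l$.

\emph{The curves stay in the band.} We have $H_l-\phi_{l+1}(x)=\min(p_l(x),\delta_l+|x-x_l|)$ and $p_l(x)\leq2\delta_l+|x-x_l|$. Hence
\[
\int\frac{dx}{H_l-\phi_{l+1}}-\int\frac{dx}{p_l}\leq\int_\R\Big(\frac1{\delta_l+|t|}-\frac1{2\delta_l+|t|}\Big)dt=2\log2<2\ .
\]
For $H_l\leq H\leq H_{l+1}$, the derivative of $\int(H-\phi_{l+1})^{-1}dx$ with respect to $H$ is at most $-E$, by \eqref{energy}. Therefore
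\[
\int\frac{dx}{p_{l+1}}\leq\int\frac{dx}{p_l}+2-E\,(H_{l+1}-H_l)\ .
\]
Summing over $l$ and using $p_1=H_1=E^{-1/2}$, we obtain $H_r\leq2E^{-1/2}+2r/E<\Delta$.

\emph{The discs.} Put $\rho_l=\delta_l/5=p_l(x_l)/10$. By \eqref{energy}, $\min p_l\leq1$, so $p_l\leq3/2$ and the discs are embedded. They lie in the band because $\delta_l\leq y_l=H_l-\delta_l$. For $j<l$ let $L=|x_l-x_j|+|y_l-y_j|$. Then
\[
\delta_l\leq y_l-y_j+|x_l-x_j|\leq L\ ,\qquad\delta_j\leq H_l-y_j=\delta_l+y_l-y_j\leq2L\ .
\]
Thus $\rho_j+\rho_l\leq3L/5<L/\sqrt2$, and the discs are disjoint.

\emph{The estimate.} Let $m=\min p_l$. Since $p_l$ is 1-Lipschitz,
\[
E\geq\int_{-1/2}^{1/2}\frac{dt}{(m+|t|)^2}\geq\frac2m-4\ ,
\]
so $1/m\leq3E$. For $h\geq2$ this and \eqref{energy} give $\int p_l^{-h}dx\leq3^hE^{h-1}$. For $h=1$ the Cauchy--Schwarz inequality gives $\int p_l^{-1}dx\leq E^{1/2}$.

Now choose $w_l$ to maximize $|\Phi_l|\,p_l^{h_l}$ on $\Gamma_l$. Since $|dw|\leq2\,dx$ on $\Gamma_l$,
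\[
|\Phi_{l-1}(w_1,\ldots,w_{l-1})|\leq|\Phi_l(w_1,\ldots,w_l)|\,(10\rho_l)^{h_l}\cdot2\cdot3^{h_l}E^{\sigma(h_l)}\ .
\]
Combining these inequalities for $l=1,\ldots,r$ proves the lemma.
\end{proof}

\end{document}
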